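# Sharp thresholds for spectral invisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can truncating a weakly non-self-adjoint operator make part of its spectrum disappear? Let $H=-\Delta+V+iW$ on $\mathbb R^d$, with $|W(x)|\le w(|x|)\downarrow0$, and let $H_R$ be its Dirichlet truncation to the ball of radius $R$. We prove that every spectral point of every such $H$ is a limit of eigenvalues of $H_R$ if and only if $\int^\infty w(r)\,dr/r<\infty$. Every spectral point is a limit along some sequence of radii if and only if $d=1$ or $w(r)\log r\to0$. The counterexamples are smooth and have $W\ge0$, so a decaying dissipative barrier can hide essential spectrum. For general Galerkin methods, we show that the compact perturbations of self-adjoint operators that never hide spectrum are exactly those with imaginary part in the Matsaev ideal. For these we determine the limit set of the Galerkin eigenvalues in the whole complex plane.

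## 1. Introduction

For sets $\Sigma_n\subset\mathbb C$, let $\liminf\Sigma_n$ be the set of $z$ with $\operatorname{dist}(z,\Sigma_n)\to0$. Let $\limsup\Sigma_n$ be the set of $z$ for which this holds along a subsequence. We use the same notation for a continuous parameter $R\to\infty$.

Approximations $H_n$ of an operator $H$ *pollute* if $\limsup\sigma(H_n)\not\subset\sigma(H)$. They suffer from *invisibility* if $\sigma(H)\not\subset\liminf\sigma(H_n)$.

The dissipative barrier method of Marletta and Scheichl [MS], developed abstractly by Strauss [S], avoids pollution by adding a relatively compact imaginary term to a self-adjoint operator $T$. The question is whether this causes invisibility. The best previous results are the following.

- Strauss [S] proved that the Galerkin method for the perturbed operator is reliable in every open set that avoids $\sigma_{\rm ess}(T)$ and in which it is reliable for $T$. More general results away from the essential spectrum are in [B, BMT].
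- Marletta and Naboko [MN] considered $-\Delta+V+iW$ with $W\ge0$ small at infinity. They proved that domain truncation loses no spectrum when $d=1$ and $W\in L^1\cap L^\infty$.
- Colbrook and Marletta [CM] recently proved the same for $d\ge2$ and $0\le W\in L^p$, where $1<p<\infty$ and $p\ge d/2$. This had been known as the "graveyard problem". Their proof uses a Schatten-class spectral variation inequality of Gil'.

For a monotone envelope of $W$, these hypotheses amount to power decay. To my knowledge, it was not known whether $W\to0$ suffices. We show that it does not, and we find the exact conditions.

### Schrödinger operators

Let $\Omega_R=\{x\in\mathbb R^d:|x|<R\}$, and let $H_R$ be the Dirichlet realisation of $H=-\Delta+V+iW$ in $\Omega_R$.

**Theorem A.** *Let $d\ge1$ and let $w:[0,\infty)\to[0,\infty)$ be nonincreasing with limit $0$. Let $\mathcal C(w)$ be the class of operators $H=-\Delta+V+iW$ on $\mathbb R^d$ with $V,W$ real, $V$ bounded, and $|W(x)|\le w(|x|)$.*

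*(a) The inclusion $\sigma(H)\subset\liminf_{R\to\infty}\sigma(H_R)$ holds for all $H\in\mathcal C(w)$ if and only if*
$$\int_1^\infty \frac{w(r)}{r}\,dr<\infty .$$

*(b) The inclusion $\sigma(H)\subset\limsup_{R\to\infty}\sigma(H_R)$ holds for all $H\in\mathcal C(w)$ if and only if*
$$d=1\qquad\text{or}\qquad \lim_{r\to\infty}w(r)\log r=0 .$$

*Whenever one of the conditions fails, there is a counterexample with $V,W$ smooth and $W\ge0$ in which an interval of essential spectrum is lost.*

So there are three regimes.

| Typical $w(r)$ | Worst case |
|---|---|
| $(\log r)^{-1-\epsilon}$ | Every spectral point is seen at all large radii. |
| $(\log r\,\log\log r)^{-1}$ | Spectrum can disappear infinitely often, but it always reappears. |
| $(\log r)^{-1}$, $d\ge2$ | Spectrum can be missing at every radius. |

The counterexample for (b) also defeats every rotation-invariant Galerkin method, including the Hermite spectral method. If $V$ is only required to be bounded below, the loss can be total.

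**Theorem B.** *Each of the following occurs for some smooth $V$ bounded below and smooth $W\ge0$ tending to $0$, with $\sigma_{\rm ess}(H)=[0,\infty)$.*

*(a) For any $d\ge1$: $\ \liminf\sigma(H_R)=\emptyset$.*

*(b) For any $d\ge2$: $\ \limsup\sigma(H_R)$ contains no real point.*

### General Galerkin methods

Let $T\ge1$ be self-adjoint in a separable Hilbert space $\mathcal H$. Let $\mathcal V$ be its form domain, with the form $\mathfrak t$ of $T$ as inner product. Let $K$ be a compact operator on $\mathcal V$, and let $H$ be the operator of the closed sectorial form
$$\mathfrak h(u,v)=\mathfrak t((I+K)u,v).$$
The operators $T+A$ of [S] are the case $K=T^{-1}A$.

A *Galerkin sequence* is a sequence of closed subspaces $\mathcal V_n\subset\mathcal V$, each compactly embedded in $\mathcal H$, whose $\mathfrak t$-orthogonal projections $P_n$ tend strongly to $I$. This covers finite-dimensional trial spaces and domain truncation. Let $T_n,H_n$ be the operators of the forms $\mathfrak t,\mathfrak h$ restricted to $\mathcal V_n$.

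Let $\Lambda$ be the limiting essential spectrum of $(T_n)$, as in [B]. It consists of the $z$ for which, along a subsequence, there are $u_n\in\operatorname{Dom}T_n$ with
$$\|u_n\|=1,\qquad u_n\rightharpoonup0,\qquad \|(T_n-z)u_n\|\to0. \tag{1.1}$$
The set $\Lambda$ is real and does not depend on $K$.

The *Matsaev ideal* $\mathfrak S_\omega$ consists of the compact operators whose singular values satisfy $\sum s_j/j<\infty$. It contains all Schatten classes.

**Theorem C.** *(a) If $\operatorname{Im}K\in\mathfrak S_\omega$, then for every Galerkin sequence*
$$\sigma(H)\subset\liminf\sigma(H_n),\qquad \limsup\sigma(H_n)=\sigma(H)\cup\Lambda .$$

*(b) Let $S\notin\mathfrak S_\omega$ be a compact self-adjoint operator on $\mathcal H$. Then there are a self-adjoint $T$ with $\sigma(T)=[1,3]\subset\sigma(T+iS)$ and an orthonormal basis such that all eigenvalues of all finite sections of $T+iS$ lie on the line $\operatorname{Re}z=2$.*

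Part (a) extends Strauss's spectral convergence theorem to the whole plane. Nothing is lost, and outside $\sigma(T)\cup\sigma(H)$ the perturbed and unperturbed problems have exactly the same pollution.

Together, the two parts characterise $\mathfrak S_\omega$. For a compact operator $A$, the Galerkin method for $T+A$ is free of invisibility, for all bounded self-adjoint $T$ and all Galerkin sequences, if and only if $\operatorname{Im}A\in\mathfrak S_\omega$. Corollary 4.2 shows that (a) contains the theorem of [CM], without its sign and unique continuation hypotheses.

### Origins of the methods

The connection between $\mathfrak S_\omega$, log-log resolvent growth and triangular truncation comes from the theory of invariant subspaces [M, LM, GK]. Our use of determinants and of the maximum principle in a thin rectangle is in the spirit of Tang and Zworski [TZ]. The first Schrödinger counterexample combines complex deformation [AC] with potentials holomorphic in a half-plane, as in Gasymov [G]. The second uses potentials with one-sided angular Fourier series, as in the isoresonant potentials of Christiansen [Ch] and Autin [Au].

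Throughout, $C$ and $c$ are positive constants whose values may change.

## 2. Stability

This section is essentially known [S, B]. We give the form we need.

Let $B=T^{-1}|_{\mathcal V}$, so that $\mathfrak t(Bu,v)=\langle u,v\rangle$. On $\mathcal V$, put $B_n=P_nBP_n$, $K_n=P_nKP_n$ and
$$L(z)=I+K-zB,\qquad L_n(z)=I+K_n-zB_n .$$
Each $B_n$ is compact, $B_n\to B$ strongly, and $K_n\to K$ in norm. Since $K$ is compact and $B\ge0$ is injective, there is $b>0$ with
$$I+\operatorname{Re}K+bB\ge\tfrac12,\qquad\text{and hence}\qquad I+\operatorname{Re}K_n+bB_n\ge\tfrac12. \tag{2.1}$$

The operator $L(z)$ represents the form $\mathfrak h-z$, so it is invertible exactly when $z\notin\sigma(H)$. The same holds for $L_n$ and $H_n$, and
$$\|(H_n-z)^{-1}\|\le\|L_n(z)^{-1}\|.$$
Also, $L(z)$ is Fredholm exactly when $z\notin\sigma_{\rm ess}(T)$, and $L(-b)$ is invertible. Hence $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(T)$, and the rest of $\sigma(H)$ is countable by the analytic Fredholm theorem.

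Call $z$ *stable* if $L_n(z)$ is invertible for large $n$ and $\limsup\|L_n(z)^{-1}\|<\infty$. By a Neumann series, the inverses are then uniformly bounded near $z$ for large $n$. In particular $z\notin\limsup\sigma(H_n)$.

**Lemma 2.1.** *A point $z$ is stable if and only if $z\notin\sigma(H)\cup\Lambda$. Moreover $\sigma_{\rm ess}(T)\subset\Lambda$.*

*Proof.* Let $z$ be stable. By strong convergence, $L(z)$ and $L(z)^*$ are bounded below, so $z\notin\sigma(H)$. A sequence as in (1.1) would be bounded and weakly null in $\mathcal V$, with $\|u_n\|_{\mathcal V}\ge1$, $(I-zB_n)u_n\to0$ and $K_nu_n\to0$. This contradicts stability, so $z\notin\Lambda$.

Next we claim that $z\in\Lambda$ if, along a subsequence, there are $v_n$ with
$$\|v_n\|_{\mathcal V}=1,\qquad v_n\rightharpoonup0,\qquad e_n:=(I-zB_n)v_n\to0\ \text{ in }\mathcal V. \tag{2.2}$$
Indeed, $z\ne0$, and $u_n=B_nv_n$ is weakly null and satisfies $T_nu_n=P_nv_n$. So $(T_n-z)u_n=P_ne_n\to0$. Since $\|P_nv_n\|^2=\mathfrak t(B_nv_n,v_n)\to1/z$, the norms $\|u_n\|$ are bounded below. This proves the claim.

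Suppose $z\notin\sigma(H)$ is not stable. Since $L_n(z)-I$ is compact, along a subsequence there are unit vectors $v_n\in\mathcal V$ with $L_n(z)v_n\to0$. Every weak limit lies in $\ker L(z)=\{0\}$. So $v_n\rightharpoonup0$ and $K_nv_n\to0$, and (2.2) holds.

Finally, let $z\in\sigma_{\rm ess}(T)$. Take an orthonormal sequence $v_k$ in $\mathcal V$ with $(I-zB)v_k\to0$, and then $n_k\uparrow\infty$ with $(B-B_{n_k})v_k\to0$. Again (2.2) holds. ∎

**Lemma 2.2.** *If an open disc $D$ misses $\Lambda$, and misses $\sigma(H_n)$ for all large $n$, then every point of $D$ is stable.*

*Proof.* By Lemma 2.1, $D$ misses $\sigma_{\rm ess}(T)$, so only countably many of its points are unstable. Each point of $D$ is therefore the centre of a small circle of stable points. By compactness, $L_n^{-1}$ is uniformly bounded on that circle for large $n$. Apply the maximum principle. ∎

Since $\Lambda$ is real, every non-real point outside $\limsup\sigma(H_n)$ is stable.

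## 3. Proof of Theorem C

We show that the absence of eigenvalues in a disc forces a resolvent bound there.

**Lemma 3.1.** *Let $F_1,F_2$ be holomorphic operator functions on a domain $U$, and let $F=F_1+F_2$. Let $z,z_*\in U$ and $M\ge2$. Assume:*

- *$F$ and $F_1$ are invertible on $U$;*
- *the ranges of $F_2$ lie in a fixed subspace $E$ of finite dimension $N$;*
- *$\|F_1^{-1}\|\le M$ and $\|F_2\|\le M$ on $U$, and $\|F(z_*)^{-1}\|\le M$;*
- *$h(z)\le\kappa h(z_*)$ for every harmonic $h\ge0$ on $U$.*

*Then $\|F(z)^{-1}\|\le M^{4+6\kappa N}$.*

*Proof.* We may assume $N\ge1$. Write $F=(I+X)F_1$ with $X=F_2F_1^{-1}$, and let $Y=(I+X)|_E$. Then $Y$ is invertible on $E$ and $\|Y\|\le M^3$. Since $(I+X)^{-1}=I-F_2F^{-1}$, also $\|Y(z_*)^{-1}\|\le M^3$. So
$$h=3N\log M-\log|\det Y|$$
is harmonic and nonnegative on $U$, with $h(z_*)\le6N\log M$. Therefore
$$\|Y(z)^{-1}\|\le\frac{\|Y(z)\|^{N-1}}{|\det Y(z)|}\le e^{h(z)}\le M^{6\kappa N}.$$
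Now use $F^{-1}=F_1^{-1}(I-Y^{-1}X)$. ∎

Fix $\lambda\in\mathbb R$ and write $D_r=\{z:|z-\lambda|<r\}$. Let $S=\operatorname{Im}K$, and let $N(y)$ be the number of singular values of $S$ that exceed $y$.

**Lemma 3.2.** *Suppose $D_{4\rho}$ misses $\sigma(H_n)$ for all large $n$. Then there are $C,c>0$ such that, for all large $n$,*
$$\log\|L_n(z)^{-1}\|\le Cy^{-2}\bigl(1+N(cy)\bigr)\qquad\text{for all }z\in D_\rho\text{ with }y=|\operatorname{Im}z|>0. \tag{3.1}$$

*Proof.* Let $A_n(\zeta)=I+\operatorname{Re}K_n-\zeta B_n$. For a unit vector $v\in\mathcal V$, put $\alpha=\mathfrak t(A_n(\zeta)v,v)$ and $\beta=\mathfrak t(B_nv,v)$. Then $|\alpha|\ge|\operatorname{Im}\zeta|\beta$, and $|\alpha|+|\zeta+b|\beta\ge\frac12$ by (2.1). Hence
$$\|A_n(\zeta)^{-1}\|\le C_0/|\operatorname{Im}\zeta|\qquad(\zeta\in D_{4\rho}), \tag{3.2}$$
where we may take $C_0\ge4\rho$.

Let $z=x+iy\in D_\rho$ with $y>0$; the lower half-plane is treated in the same way. Put
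$$U=D_{4\rho}\cap\{\operatorname{Im}\zeta>y/2\},\qquad z_*=\lambda+2i\rho.$$
The point $z_*$ is stable by Lemma 2.2.

Let $h\ge0$ be harmonic on $U$. Harnack's inequality in the disc with centre $x+i\rho$ and radius $\rho-y/2$ gives $h(z)\le(4\rho/y)h(x+i\rho)$. Harnack's inequality in the fixed domain $D_{4\rho}\cap\{\operatorname{Im}\zeta>\rho/2\}$ gives $h(x+i\rho)\le Ch(z_*)$. So we may take $\kappa=C/y$.

Let $c=1/(4C_0)$, and split $S=S'+S''$ with $\operatorname{rank}S'=N(cy)$ and $\|S''\|\le cy$. Put
$$F_1=A_n+iP_nS''P_n,\qquad F_2=iP_nS'P_n.$$
Then $F_1+F_2=L_n$, and (3.2) gives $\|F_1^{-1}\|\le4C_0/y$ on $U$. Lemma 3.1 with $M=C/y$ gives (3.1). ∎

We use the following classical result [K, §VII.D.7].

**Levinson's theorem.** *Let $m:(0,\rho)\to[1,\infty)$ be nonincreasing with $\int_0^\rho\log m(y)\,dy<\infty$. Then the holomorphic functions $f$ on $D_\rho$ that satisfy $\log|f(z)|\le m(|\operatorname{Im}z|)$ off the real axis are uniformly bounded on compact subsets of $D_\rho$.*

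It extends to operator functions by taking matrix elements.

*Proof of Theorem C(a).* Since $N(y)\ge j$ exactly when $s_j(S)>y$,
$$\int_0^\infty\log(1+N(y))\,dy=\sum_{j\ge1}s_j(S)\log(1+1/j). \tag{3.3}$$
This is finite exactly when $S\in\mathfrak S_\omega$.

Let $\lambda\notin\limsup\sigma(H_n)$. If $\lambda$ is non-real, it is stable by Lemma 2.2. If it is real, it is stable by (3.1), (3.3) and Levinson's theorem. So $\limsup\sigma(H_n)$ is exactly the set of unstable points, which is $\sigma(H)\cup\Lambda$ by Lemma 2.1. Applying this to every subsequence gives $\sigma(H)\subset\liminf\sigma(H_n)$. ∎

*Proof of Theorem C(b).* We construct a self-adjoint $T_0$ with $\sigma(T_0)=[-1,1]$, and an orthonormal basis in which $T_0+iS$ is upper triangular with purely imaginary diagonal. Then $T=T_0+2$ works, by Weyl's theorem.

Changing the signs of both $T_0$ and $S$ if necessary, we may assume that the positive eigenvalues $t_1\ge t_2\ge\cdots$ of $S$ satisfy $\sum t_j/j=\infty$. Every tail of this sequence has the same property.

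For a Hermitian matrix $X$, define the Hermitian matrix $\widetilde X$ by $\widetilde X_{kl}=i\operatorname{sgn}(l-k)X_{kl}$. Then $\widetilde X+iX$ is upper triangular with purely imaginary diagonal. The $n\times n$ circulant matrix
$$X_{kl}=\frac1n\sum_{j=1}^nt_je^{2\pi ij(k-l)/n}$$
has eigenvalues $t_1,\dots,t_n$, and
$$\|\widetilde X\|\ge\frac1n\sum_{k,l}\widetilde X_{kl}=\frac1n\sum_{j=1}^{n-1}t_j\cot\frac{\pi j}n=\sum_{j<n/2}\frac{t_j-t_{n-j}}{n}\cot\frac{\pi j}{n}.$$
The $j$th term of the last sum is nonnegative and tends to $t_j/(\pi j)$. By Fatou's lemma, $\|\widetilde X\|>1$ for large $n$.

The unitary orbit of $X$ is connected and contains a diagonal matrix, for which $\widetilde X=0$. So $\|\widetilde X\|$ takes every value in $[0,1]$ on the orbit. Reversing the order of the basis changes the sign of the spectrum of $\widetilde X$. Thus, for any $\mu\in[-1,1]$, some $X$ in the orbit has $\|\widetilde X\|\le1$ and $\mu\in\sigma(\widetilde X)$.

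Apply this to successive blocks of the sequence $(t_j)$, with $\mu$ running through a dense sequence in $[-1,1]$. This defines an orthonormal basis and an operator $\widetilde X$ on the span of each block of eigenvectors. Treat the remaining vectors of an eigenbasis of $S$ as $1\times1$ blocks, and list all the blocks in a single sequence. Let $T_0$ be the direct sum of the operators $\widetilde X$. ∎

## 4. Sufficiency in Theorem A(a)

Let $V\in L^1_{\rm loc}$ be bounded below. After adding a constant, we may assume $V\ge1$. On an open set $\Omega\subset\mathbb R^d$ take
$$\mathcal V=\{u\in H^1_0(\Omega):V^{1/2}u\in L^2\},\qquad \mathfrak t[u]=\int\bigl(|\nabla u|^2+V|u|^2\bigr).$$
Then $K=iS$, where $\mathfrak t(Su,v)=\int Wu\bar v$. Any increasing exhaustion of $\Omega$ by bounded open sets gives a Galerkin sequence. When $\Omega=\mathbb R^d$, so does any sequence of balls $\Omega_{R_n}$ with $R_n\to\infty$.

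**Lemma 4.1.** *If $|W|\le a$, then $N(y)\le C_d\,(a/y)^{1+d/2}\,\bigl|\{|W|>y/3\}\bigr|$ for all $y>0$.*

*Proof.* Let $E=\{|W|>y/3\}$ and $k^2=6a/y$. Let $\Pi$ be the Fourier projection onto $|\xi|\le k$. Extending $u\in\mathcal V$ by zero, we have
$$\Bigl|\int W|u|^2\Bigr|\le\frac y3\|u\|^2+2a\|(I-\Pi)u\|^2+2a\|1_E\Pi u\|^2 .$$
The second term is at most $\frac y3\|\nabla u\|^2$. The squared Hilbert–Schmidt norm of $1_E\Pi$ is $C|E|k^d$. So the third term is at most $\frac y3\|u\|^2$ on a subspace of codimension at most $C|E|k^{d+2}$. On that subspace $|\mathfrak t(Su,u)|\le y\,\mathfrak t[u]$. Apply the min-max principle to $\pm S$. ∎

**Corollary 4.2.** *Let $\Omega\subset\mathbb R^d$ be open and let $V\in L^1_{\rm loc}(\Omega)$ be bounded below. Let $W$ be real and bounded, with*
$$\int_0^1\log^+\bigl|\{|W|>y\}\bigr|\,dy<\infty. \tag{4.1}$$
*Then the conclusions of Theorem C(a) hold for $H=-\Delta+V+iW$ and every Galerkin sequence. For $d\ge2$, one may add to $W$ any real function in $L^p$ with $1<p<\infty$ and $p\ge d/2$.*

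*Proof.* Lemma 4.1 and (3.3) give $S\in\mathfrak S_\omega$. The positive and negative parts of an $L^p$ term contribute Schatten-class operators, by Cwikel's estimate (see [CM, §2]). ∎

Now suppose $|W|\le w(|x|)$, and let $r(y)=\sup\{r:w(r)>y\}$, with $\sup\emptyset=0$. Then $|\{|W|>y\}|\le Cr(y)^d$, and
$$\int_0^\infty\log^+r(y)\,dy=\int_1^\infty w(r)\,\frac{dr}r .$$
So the condition in Theorem A(a) implies (4.1), and is sufficient.

## 5. Sufficiency in Theorem A(b)

Here $\Omega=\mathbb R^d$, $V\ge1$ is bounded, and $|W|\le w(|x|)\to0$. We index the operators of Section 2 by $R$ and write $G_R(z)=(H_R-z)^{-1}$.

Let $\lambda\notin\limsup\sigma(H_R)$. We must show that $\lambda\notin\sigma(H)$. By Lemmas 2.1 and 2.2, we may assume that $\lambda$ is real. Fix $\rho>0$ such that $D_{4\rho}$ misses $\sigma(H_R)$ for all large $R$. Its non-real points are stable along every sequence $R_n\to\infty$, so
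$$\limsup_{R\to\infty}\|L_R(z)^{-1}\|<\infty\qquad(z\in D_{4\rho}\setminus\mathbb R). \tag{5.1}$$
Consequently the proof of Lemma 3.2 gives (3.1) for all large $R$.

### 5.1 Reduction to an estimate near the boundary

Let $\chi_{R,\ell}$ be the indicator function of the shell $R-\ell<|x|<R$.

**Lemma 5.1.** *Suppose that every real $\mu$ near $\lambda$ satisfies*
$$\sup_{\ell\ge1}\ \limsup_{R\to\infty}\|\chi_{R,\ell}\,G_R(\mu)\,\chi_{R,\ell}\|<\infty. \tag{5.2}$$
*Then $\lambda\notin\sigma(H)$.*

*Proof.* Use the sequence of radii $R_n=n$. By Lemmas 2.1 and 2.2, it suffices to show that (5.2) excludes $\mu\in\Lambda$. Suppose $u_n$ satisfies (1.1) with $z=\mu$. Then $u_n$ is bounded in $H^1$, so it tends to zero in $L^2_{\rm loc}$.

Choose a real $\eta\in C_c^\infty(0,1)$ with $\sum_{j\in\mathbb Z}\eta(t-j/2)^2=1$. For $j\ge1$, let $\eta_j(x)=\eta(|x|/\ell-j/2)$. Then $|\nabla\eta_j|+|\Delta\eta_j|\le C/\ell$.

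Put $R=R(n,j)=\min(n,\,j\ell/2+\ell)$. The function $\eta_ju_n$ lies in $\operatorname{Dom}H_R$, and
$$(H_R-\mu)\eta_ju_n=\eta_j(T_n-\mu)u_n-2\nabla\eta_j\cdot\nabla u_n-(\Delta\eta_j)u_n+iW\eta_ju_n .$$
Both $\eta_ju_n$ and the right-hand side vanish outside the shell $R-\ell<|x|<R$.

Take any $J$ so large that $|W|\le1/\ell$ for $|x|\ge J\ell/2$. As $n\to\infty$,
$$\sum_{j\ge J}\|\eta_ju_n\|^2\to1,\qquad \sum_{j\ge J}\|(H_{R(n,j)}-\mu)\eta_ju_n\|^2\le C\ell^{-2}+o(1).$$
So some $v=\eta_ju_n\ne0$ satisfies $\|(H_R-\mu)v\|\le C\ell^{-1}\|v\|$. Hence $\|\chi_{R,\ell}G_R(\mu)\chi_{R,\ell}\|\ge\ell/C$ for some $R\ge J\ell/2$. The constant $C$ does not depend on $J$ or $\ell$, which contradicts (5.2). ∎

We also need the estimate of Combes and Thomas [CT], in the following form. It holds for any bounded $W$.

**Lemma 5.2.** *If $\|L_R(z)^{-1}\|\le M$ with $M\ge1$, then for measurable $X,Y\subset\Omega_R$,*
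$$\|1_XG_R(z)1_Y\|\le2M e^{-\operatorname{dist}(X,Y)/(6M)}.$$

*Proof.* Let $\phi=\operatorname{dist}(\cdot,Y)/(6M)$. For $u,v\in\mathcal V_R$,
$$\mathfrak h(e^{-\phi}u,e^\phi v)-\mathfrak h(u,v)=\int\bigl(\bar v\,\nabla\phi\cdot\nabla u-u\,\nabla\phi\cdot\nabla\bar v-|\nabla\phi|^2u\bar v\bigr).$$
This form has norm at most $1/(2M)$ on $\mathcal V_R$. A Neumann series gives $\|e^\phi G_R(z)e^{-\phi}\|\le2M$, and the estimate follows. ∎

### 5.2 The case $w(r)\log r\to0$

Let $\chi$ be the indicator function of $R/2<|x|<R$. Write $z=\lambda+s+iy$, and put
$$y_R=\frac{\rho}{4d\log R}.$$
All the estimates below hold for large $R$, with constants independent of $R$.

*Step 1: a crude bound across the real axis.* We have $L_R(z)=I+iP_RSP_R-zB_R$. Apply Lemma 4.1 to the potentials $W1_{\Omega_R}$ and $1_{\Omega_R}$. It shows that each of $P_RSP_R$ and $B_R$ is the sum of an operator of rank $O(R^d)$ and an operator of norm at most $\frac12(1+|\lambda|+4\rho)^{-1}$. So Lemma 3.1 applies on $U=D_{4\rho}$, with $z_*=\lambda+2i\rho$, $N=O(R^d)$, and fixed $M$ and $\kappa$. It gives
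$$\log\|G_R(z)\|\le C_1R^d\qquad(z\in D_\rho). \tag{5.3}$$

*Step 2: a good bound for $|y|\ge y_R$.* The hypothesis gives $\log^+r(t)=o(1/t)$ as $t\downarrow0$. By Lemma 4.1, $N(cy_R)\le R^{o(1)}$. Hence (3.1) gives
$$\|G_R(z)\|\le e^{\sqrt R}\qquad(z\in D_\rho,\ |y|\ge y_R).$$

Let $\widetilde L_R$ and $\widetilde G_R$ correspond to the barrier $W1_{|x|>R/4}$. Its supremum norm is at most $w(R/4)=o(y_R)$. So (3.2) gives $\|\widetilde L_R(z)^{-1}\|\le2C_0/|y|$ for the same $z$. By the resolvent identity,
$$\chi G_R=\chi\widetilde G_R-i\bigl(\chi\widetilde G_R1_{|x|\le R/4}\bigr)WG_R .$$
By Lemma 5.2, the last term has norm at most $Cy_R^{-1}e^{-cy_RR+\sqrt R}$, which tends to $0$. Thus
$$\|\chi G_R(z)\|\le C_2/|y|\qquad(z\in D_\rho,\ |y|\ge y_R). \tag{5.4}$$

*Step 3: the thin rectangle.* The function $\log\|\chi G_R(z)\|$ is subharmonic. Consider the rectangle $|s|\le\rho/2$, $|y|\le y_R$. By (5.3), (5.4) and $\cos1>\frac12$, on its boundary we have
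$$\log\|\chi G_R(z)\|\le\log\frac{C_2}{y_R}+2C_1R^d\,\frac{\cosh(s/y_R)\cos(y/y_R)}{\cosh(\rho/(2y_R))}.$$
The right-hand side is harmonic, so the inequality also holds inside. For $|s|\le\rho/4$, the last term is at most
$$4C_1R^de^{-\rho/(4y_R)}=4C_1.$$
Together with (5.4), this gives $\|\chi G_R(z)\|\le C/|y|$ on all of $D_{\rho/4}\setminus\mathbb R$.

By Levinson's theorem, $\chi G_R$ is uniformly bounded on $D_{\rho/8}$. So (5.2) holds, and $\lambda\notin\sigma(H)$. ∎

### 5.3 The case $d=1$

Now we assume only that $W\to0$. Let $Q=V+iW$ and $D=D_{4\rho}$. For $z\in D$ and large $R$, let $\psi_\pm$ be the solutions of $-\psi''+Q\psi=z\psi$ on $\mathbb R$ with
$$\psi_\pm(\pm R)=1,\qquad \psi_\pm(\mp R)=0.$$
Put
$$m_\pm=\pm\psi_\pm'(\pm R),\qquad \tau=\psi_+'(-R)=-\psi_-'(R).$$
The last equality expresses the constancy of the Wronskian. These quantities depend on $R$ and are holomorphic in $z\in D$, and $\tau$ has no zeros.

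*Step 1: for fixed non-real $z$, we have $m_\pm=O(1)$ and $\tau=O(e^{-cR})$.* Let $\eta$ be a translate of a fixed smooth function, with $\eta(R)=1$ and $\eta=0$ on $(-\infty,R-1]$. On $(-R,R)$,
$$\psi_+=\eta-G_R(z)\bigl(-\eta''+(Q-z)\eta\bigr).$$
By (5.1) and Lemma 5.2, the $L^2$ norm of $\psi_+$ is $O(1)$ on $(R-1,R)$ and $O(e^{-cR})$ on $(-R,-R+1)$. Since $Q$ is bounded, the $L^2$ norm of a solution on a unit interval controls its Cauchy data there. This bounds $m_+$ and $\tau$. The same argument bounds $m_-$.

*Step 2: $\tau\to0$ locally uniformly in $D$.* The solution $\psi_+/\tau$ has Cauchy data $(0,1)$ at $-R$, so $|1/\tau|\le e^{CR}$ by Gronwall's inequality. The harmonic functions $-R^{-1}\log|\tau|$ are therefore uniformly bounded above. By Step 1, they have positive lower limit at each non-real point.

By Harnack's theorem, every sequence $R_n\to\infty$ has a subsequence along which they converge locally uniformly to a harmonic function. The limit is positive off the real axis, and hence everywhere by the minimum principle. The claim follows.

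*Step 3: $m_\pm$ are locally uniformly bounded in $D$ as $R\to\infty$.* Let $a_\pm(s)$ and $b_\pm(s)$ solve
$$-f''(s)+Q(\pm(R+s))f(s)=zf(s),$$
with Cauchy data $(1,0)$ and $(0,1)$ at $s=0$. Then
$$\psi_\pm(\pm(R+s))=a_\pm+m_\pm b_\pm,\qquad \psi_\mp(\pm(R+s))=-\tau b_\pm .$$
For small $s>0$, we have $\gamma_\pm(s):=a_\pm/b_\pm=1/s+O(s)$, uniformly in $R$ and $z\in D$. The fact that $D$ misses $\sigma(H_{R+s})$ says that
$$\bigl(m_++\gamma_+(s)\bigr)\bigl(m_-+\gamma_-(s)\bigr)-\tau^2\ \text{ has no zeros in }D. \tag{5.5}$$
Fix three small values $s_1,s_2,s_3$ such that the discs $|\gamma-1/s_j|\le1$ are disjoint and contain all values of $\gamma_\pm(s_j)$.

Zalcman's lemma [Z] states that a non-normal sequence of holomorphic functions $f_n$ has a subsequence for which $f_n(z_n+r_n\zeta)$ converges locally uniformly to a nonconstant entire function. Here $r_n\to0$, and $z_n$ converges to a point of the domain.

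Suppose that $m_+$ or $m_-$ is not normal along some sequence $R_n\to\infty$. Apply Zalcman's lemma to that function. If the corresponding rescalings of the other function are not normal, apply it once more to them. Along a subsequence, we obtain
$$m_\pm(z_n+r_n\zeta)\to g_\pm(\zeta).$$
Each $g_\pm$ is entire or identically $\infty$, and one of them, say $g_+$, is nonconstant and entire. After passing to a further subsequence, the rescaled $\gamma_\pm(s_j)$ converge to constants $c_{\pm,j}$. For each sign, these three constants are distinct.

For at least two indices $j$, we have $g_-+c_{-,j}\not\equiv0$. For these $j$, (5.5), Step 2 and Hurwitz's theorem show that $g_++c_{+,j}$ has no zeros. (If $g_-\equiv\infty$, first divide (5.5) by $m_-+\gamma_-$.) So $g_+$ omits two values, contrary to Picard's theorem.

Thus $m_\pm$ are normal along every sequence $R_n\to\infty$. They are bounded at a non-real point by Step 1, and the claim follows.

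*Step 4: proof of (5.2).* Fix $\ell$ and let $F_R=\chi_{R,\ell}G_R\chi_{R,\ell}$. For $x\le x'$, the kernel of $G_R$ is $\psi_+(x)\psi_-(x')/\tau$.

The solutions $\psi_+$ and $\psi_-/\tau$ have bounded Cauchy data at $R$, and $\psi_+/\tau$ and $\psi_-$ have bounded Cauchy data at $-R$. Also $\tau$ is bounded. All these bounds are uniform for $z\in D_\rho$. Hence $\|F_R(z)\|\le C_\ell$ on $D_\rho$ for large $R$.

For fixed non-real $z$, we have
$$G_R=(T_R-z)^{-1}-i(T_R-z)^{-1}WG_R.$$
Splitting $W$ at $|x|=R/2$ and applying Lemma 5.2 to $T_R$ gives $\|\chi_{R,\ell}(T_R-z)^{-1}W\|\to0$. With (5.1), this yields
$$\limsup_{R\to\infty}\|F_R(z)\|\le1/|\operatorname{Im}z|.$$

Take any $R_n\to\infty$ and any unit vectors $u_n,v_n$. By Montel's theorem, a subsequence of $\langle F_{R_n}(z)u_n,v_n\rangle$ converges on $D_\rho$ to a holomorphic $f$ with $|f(z)|\le1/|\operatorname{Im}z|$. Levinson's theorem bounds $f$ on $D_{\rho/2}$ by a constant depending only on $\rho$, and not on $\ell$. This proves (5.2), so $\lambda\notin\sigma(H)$. ∎

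## 6. The counterexamples

We write $Q=V+iW$ and no longer normalise $V\ge1$. We use the following standard fact. Suppose $W\to0$ and $\liminf_{|x|\to\infty}V(x)=q$, and suppose $V\to q$ uniformly on a sequence of balls whose radii tend to infinity. Then
$$\sigma_{\rm ess}(H)=[q,\infty). \tag{6.1}$$
Cut-off plane waves in these balls provide the Weyl sequences.

**Lemma 6.1.** *Let $U$ be an open disc with boundary circle $\Gamma$, or an open half-disc with open diameter $\Gamma$. Let $A(\theta)$ be Fredholm operators of index zero, norm continuous on $U\cup\Gamma$ and holomorphic on $U$. If $A(\theta)$ is non-invertible for all $\theta\in\Gamma$, then it is non-invertible for all $\theta\in U$.*

*Proof.* Fix $\theta_*\in\Gamma$ and a finite-rank $F$ such that $A(\theta_*)+F$ is invertible. Near $\theta_*$, the operator $A(\theta)$ is non-invertible exactly when
$$\det\bigl(I-F(A(\theta)+F)^{-1}\bigr)=0.$$
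This determinant vanishes on an arc of $\Gamma$. By the reflection principle, it vanishes identically near $\theta_*$. By the analytic Fredholm theorem, the set of non-invertibility in $U$ is either discrete or all of $U$, so it is all of $U$. ∎

### 6.1 Necessity in Theorem A(a), and Theorem B(a)

Write $p=(\zeta,x')$, with $\operatorname{Im}\zeta\ge0$ and $x'\in\mathbb R^{d-1}$. The next lemma says that if the potential is holomorphic in $\zeta$, its size at distance comparable to $R$ bounds the spectrum of $H_R$ from the left. Wells closer to the origin, however wide, produce no lower eigenvalues.

**Lemma 6.2.** *There is an absolute constant $c_0\in(0,\frac12)$ with the following property. Let $Q(\zeta,x')$ be continuous for $\operatorname{Im}\zeta\ge0$ and holomorphic in $\zeta$ for $\operatorname{Im}\zeta>0$. Let $q\in\mathbb R$, and suppose $|Q(p)-q|\le\delta$ for $c_0R\le|p|\le R$. Then*
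$$\sigma(H_R)\subset\{\operatorname{Re}z\ge q-2\delta\}.$$

*Proof.* On $\Omega_R$ put
$$g(x)=\frac{R^2-|x|^2}{2R},\qquad\Phi_\theta(x)=x+\theta g(x)e_1,\qquad J_\theta=1+\theta\,\partial_1g .$$
Note that $g\ge0$ and $|\nabla g|\le1$. For real $\theta$ with $|\theta|<1$, the map $\Phi_\theta$ is increasing on each chord parallel to $e_1$ and fixes its endpoints. So it is a diffeomorphism of the closed ball.

This change of variables turns the form of $H_R-z$ into the following form on $H^1_0(\Omega_R)$:
$$\mathfrak a_\theta(u,v)=\int J_\theta\,\nabla_\theta u\cdot\nabla_\theta\bar v+\int J_\theta\,(Q\circ\Phi_\theta-z)\,u\bar v,\qquad \nabla_\theta=\nabla-\theta J_\theta^{-1}(\nabla g)\,\partial_1 .$$
The first integrand equals $\mathsf A_\theta\nabla u\cdot\nabla\bar v$, where the matrix $\mathsf A_\theta$ is holomorphic in $\theta$. Fix an absolute constant $\theta_0\in(0,\frac18)$ such that
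$$\|\mathsf A_\theta-I\|\le\tfrac14,\qquad |J_\theta-1|\le\tfrac14\qquad\text{for complex }|\theta|<2\theta_0.$$

Since $g\ge0$, the form $\mathfrak a_\theta$ is defined for $|\theta|<2\theta_0$ and $\operatorname{Im}\theta\ge0$. It is norm continuous there and holomorphic in the interior. It is a coercive form plus a compact one.

Let $z\in\sigma(H_R)$. Then $\mathfrak a_\theta$ has a nontrivial kernel for all real $\theta$ in this range. By Lemma 6.1, it also has one at $\theta=i\theta_0$. Take $u$ in that kernel, with $\|u\|_{L^2}=1$.

We have $|\Phi_{i\theta_0}(x)|^2=|x|^2+\theta_0^2g(x)^2$. This lies between $(c_0R)^2$ and $R^2$, where $c_0=\theta_0/4$. So the identity $\mathfrak a_{i\theta_0}(u,u)=0$ reads $(z-q)j=k+e$, where
$$j=\int J_{i\theta_0}|u|^2,\qquad k=\int\mathsf A_{i\theta_0}\nabla u\cdot\nabla\bar u,\qquad|e|\le\tfrac54\delta .$$
Both $j$ and $k/\|\nabla u\|^2$ lie within $\frac14$ of $1$. Hence $\operatorname{Re}(k/j)\ge0$ and $|e/j|\le2\delta$, which proves the lemma. ∎

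**Example.** Let $d=1$ and
$$Q(x)=\sin\log\log(2-ix).$$
For $\operatorname{Im}\zeta\ge0$ and $c_0R\le|\zeta|\le R$, we have $Q(\zeta)=\sin\log\log R+O(1/\log R)$. So $W\to0$ and $\sigma_{\rm ess}(H)=[-1,\infty)$, whereas
$$\sigma(H_R)\subset\{\operatorname{Re}z\ge\sin\log\log R-o(1)\}.$$
No point of $[-1,1)$ lies in $\liminf\sigma(H_R)$.

We now reach the exact threshold, with $W\ge0$. Assume $\int_1^\infty w(r)\,dr/r=\infty$.

Choose $0\le\varphi\in C_c^\infty(1,2)$ with $\int\varphi(t)\,dt/t=1$. For $\operatorname{Im}\zeta>0$, put
$$f_\pm(\zeta)=\int\varphi(t)\Bigl(\frac1{\mp t-\zeta}\pm\frac1t\Bigr)dt .$$
These functions extend smoothly to the closed half-plane, with bounded derivatives. They satisfy
$$f_\pm(0)=0,\qquad |f_\pm(\zeta)\mp1|\le \frac C{1+|\zeta|},\qquad \operatorname{Im}f_\pm(x)=\pi\varphi(\mp x)\quad(x\in\mathbb R).$$

Choose a smooth $\beta$ supported in $|x'|<1$, with $0\le\beta\le1$ and $\beta(0)=1$. If $d=1$, take $\beta=1$. Set
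$$F_\pm(p)=\beta(x')f_\pm(\zeta)\pm(1-\beta(x')).$$
Then
$$|F_\pm(p)|\le C|p|,\qquad|F_\pm(p)\mp1|\le C/|p|. \tag{6.2}$$

Let $\epsilon_k=w(2^{k+2})/(\pi\|\varphi\|_\infty)$. Then $\epsilon_k\to0$ and $\sum\epsilon_k=\infty$. Given $E\in(0,\infty]$, we can therefore choose signs $\nu_k$ such that the partial sums $q_n=\sum_{k<n}\nu_k\epsilon_k$ satisfy
$$\liminf q_n=0,\qquad\limsup q_n=E.$$
Define
$$Q(p)=\sum_{k\ge0}\epsilon_kF_{\nu_k}(2^{-k}p).$$
The series converges locally uniformly with all its derivatives, and $Q$ is holomorphic in $\zeta$.

On $\mathbb R^d$, the imaginary part of the $k$th term lies between $0$ and $w(2^{k+2})$. It is supported where $2^k<|x_1|<2^{k+1}$ and $|x|<2^{k+2}$. These sets are disjoint, so $0\le W(x)\le w(|x|)$.

By (6.2),
$$\sup_{c_02^n\le|p|\le2^n}|Q(p)-q_n|\le C\sum_{k\ge0}\epsilon_k2^{-|k-n|}\longrightarrow0 .$$
Thus $V$ is bounded below, and it is bounded if $E<\infty$. By (6.1), $\sigma_{\rm ess}(H)=[0,\infty)$. By Lemma 6.2,
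$$\sigma(H_{2^n})\subset\{\operatorname{Re}z\ge q_n-o(1)\}.$$
Hence $\liminf\sigma(H_R)$ contains no point with real part less than $E$. Taking $E<\infty$ completes the proof of Theorem A(a). Taking $E=\infty$ proves Theorem B(a). ∎

### 6.2 Necessity in Theorem A(b), and Theorem B(b)

Let $d\ge2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For complex $\xi$ with $|\xi|\le1$, put
$$\Theta_\xi(x)=\log\Bigl(1-\xi\,\frac{x_1+ix_2}{\langle x\rangle+\langle x\rangle^{1/2}}\Bigr)+\frac{i\pi}2,\qquad l(x)=\log\bigl(1+\langle x\rangle^{1/2}\bigr).$$
The fraction has modulus at most $1-e^{-l(x)}$. Therefore
$$-l\le\operatorname{Re}\Theta_\xi\le\log2,\qquad0<\operatorname{Im}\Theta_\xi<\pi. \tag{6.3}$$
When $\xi=1$ and $|x-te_1|\le\sqrt t$, the expression inside the logarithm is $O(t^{-1/2})$. So, on these balls, as $t\to\infty$,
$$\operatorname{Re}\Theta_1=-l+O(1)=-\tfrac12\log t+O(1). \tag{6.4}$$

**Lemma 6.3.** *Let $V_0$ and $\varepsilon$ be smooth real radial functions, and put $Q_\xi=V_0+\varepsilon\Theta_\xi$. For every $R$, each Dirichlet eigenvalue of $-\Delta+Q_1$ in $\Omega_R$ is a Dirichlet eigenvalue in $\Omega_R$ of*
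$$-\Delta+Q_0=-\Delta+V_0+i\pi\varepsilon/2.$$
*If the $Q_\xi$ are uniformly bounded, the same holds for the Galerkin eigenvalues on any finite-dimensional subspace of $H^1(\mathbb R^d)$ that is invariant under rotations of the $(x_1,x_2)$-plane.*

*Proof.* Let $z$ be such an eigenvalue, and let $A(\xi)$ represent the form of $-\Delta+Q_\xi-z$ on the space in question. For $|\xi|=1$, the potential $Q_\xi$ is a rotation of $Q_1$, so $A(\xi)$ is non-invertible. By Lemma 6.1, so is $A(0)$. ∎

*Necessity in Theorem A(b).* Suppose $w(r)\log r\not\to0$. Choose $a>0$ and radii $r_k\ge10$ with
$$r_{k+1}\ge2r_k,\qquad w(r_k)\log r_k\ge2\pi a.$$
Choose $\eta\in C_c^\infty(\frac12,1)$ with $0\le\eta\le1$ and $\eta=1$ near $\frac34$. Take
$$V_0=0,\qquad\varepsilon(x)=\sum_k\frac{2a}{\log r_k}\,\eta\Bigl(\frac{|x|}{r_k}\Bigr),\qquad Q=Q_1=\varepsilon\Theta_1 .$$

By (6.3), the $Q_\xi$ are uniformly bounded, $0\le W\le w(|x|)$, and $\liminf_{|x|\to\infty}V\ge-a$. By (6.4) with $t=\frac34r_k$, we have $V\to-a$ on a sequence of balls whose radii tend to infinity. So $\sigma_{\rm ess}(H)=[-a,\infty)$.

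On the other hand, $Q_0$ is purely imaginary. Lemma 6.3 therefore gives
$$\sigma(H_R)\subset\{\operatorname{Re}z>0\}\qquad\text{for every }R>0.$$
The interval $[-a,0)$ is missed at every radius. By the same lemma, it is missed by every rotation-invariant trial space, such as the span of the Hermite functions of total degree at most $n$. This completes the proof of Theorem A. ∎

*Proof of Theorem B(b).* Take $\varepsilon=l^{-1/2}$, $V_0=l^{1/2}$, and
$$Q=Q_1=l^{-1/2}(l+\Theta_1).$$
By (6.3), $V\ge0$ and $0<W\to0$. By (6.4) and (6.1), $\sigma_{\rm ess}(H)=[0,\infty)$.

Let $H^0=-\Delta+Q_0$. Since $V_0\to\infty$, its form domain embeds compactly in $L^2$. So $H^0$ has discrete spectrum, and the corresponding set $\Lambda$ is empty for every sequence of radii. It has no real eigenvalues, because $\operatorname{Im}Q_0>0$ everywhere. Lemmas 6.3 and 2.1 now give
$$\limsup\sigma(H_R)\subset\limsup\sigma(H^0_R)\subset\sigma(H^0)\subset\mathbb C\setminus\mathbb R .\qquad∎$$

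## References

[AC] J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body Schrödinger Hamiltonians, *Comm. Math. Phys.* 22 (1971), 269–279.

[Au] A. Autin, Isoresonant complex-valued potentials and symmetries, arXiv:0905.1277.

[B] S. Bögli, Local convergence of spectra and pseudospectra, *J. Spectr. Theory* 8 (2018), 1051–1098.

[BMT] S. Bögli, M. Marletta and C. Tretter, The essential numerical range for unbounded linear operators, *J. Funct. Anal.* 279 (2020), 108509.

[Ch] T. Christiansen, Schrödinger operators with complex-valued potentials and no resonances, *Duke Math. J.* 133 (2006), 313–323.

[CM] M. J. Colbrook and M. Marletta, No spectral invisibility for dissipative barrier truncations in any dimension, arXiv:2607.22120 (2026).

[CT] J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973), 251–270.

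[G] M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, *Funct. Anal. Appl.* 14 (1980), 11–15.

[GK] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.

[K] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[LM] Yu. I. Lyubich and V. I. Matsaev, On operators with a separable spectrum, *Mat. Sb.* 56 (1962), 433–468.

[M] V. I. Matsaev, On a class of completely continuous operators, *Dokl. Akad. Nauk SSSR* 139 (1961), 548–551.

[MN] M. Marletta and S. Naboko, The finite section method for dissipative operators, *Mathematika* 60 (2014), 415–443.

[MS] M. Marletta and R. Scheichl, Eigenvalues in spectral gaps of differential operators, *J. Spectr. Theory* 2 (2012), 293–320.

[S] M. Strauss, The Galerkin method for perturbed self-adjoint operators and applications, *J. Spectr. Theory* 4 (2014), 113–151; arXiv:1309.0232.

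[TZ] S.-H. Tang and M. Zworski, From quasimodes to resonances, *Math. Res. Lett.* 5 (1998), 261–272.

[Z] L. Zalcman, A heuristic principle in complex function theory, *Amer. Math. Monthly* 82 (1975), 813–817.
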